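# The optimal density in Fabry's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fabry's theorem locates a singularity of a power series from the sign changes of its coefficients near a sequence of large coefficients. Eremenko improved the density in this theorem and left open the question of the best possible density. We answer it. The optimal density is an infimum of averages against Green functions of slit planes, and it is optimal for every individual sign pattern. It never exceeds the densities of Eremenko and of Arakelian–Luh–Müller, and it can be 0 when both of these are 1. We also give an elementary necessary and sufficient condition for gaps near prescribed large coefficients to force a natural boundary.

## 1. Introduction

### 1.1. Setting

Let
$$f(z)=\sum_{j\ge0}a_jz^j,\qquad \limsup_{j\to\infty}|a_j|^{1/j}=1, \tag{1}$$
and let positive integers $m_1<m_2<\cdots$ and real numbers $\beta_k$ satisfy
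$$|\operatorname{Re}(e^{-i\beta_k}a_{m_k})|^{1/m_k}\to1. \tag{2}$$
A real sequence has a *sign change at $j$* if its $j$-th term and the last nonzero term before it have opposite signs. Let $\Lambda_k$ be the set of sign changes of $(\operatorname{Re}(e^{-i\beta_k}a_j))_{j\ge0}$. The problem is to decide when the data $(m_k,\Lambda_k)$ force a singularity on the arc
$$I_\Delta=\{e^{i\theta}:|\theta|\le\pi\Delta\},\qquad 0\le\Delta\le1.$$

For arbitrary sets $\Lambda_k$ of nonnegative integers, let $\lambda_k$ be the measure with mass $1/m_k$ at each point $j/m_k-1$, where $j\in\Lambda_k\setminus\{m_k\}$. Every subsequence of $(\lambda_k)$ has a further subsequence converging vaguely on $(-1,1)$ to a measure $\rho\,dx$ with $0\le\rho\le1$. We call these functions $\rho$ the *profiles* of the data and denote their set by $\mathcal R$.

### 1.2. Known results

Fabry's theorem [F], in Pólya's formulation [P], gives a singularity on $I_{D_2}$, where $D_2$ is a maximum density. Arakelyan and Martirosyan [AM] replaced $D_2$ by a one-sided density $D_1\le D_2$. The two strongest general results known to me are the following.

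**Eremenko [E1, Theorem 1].** For $\rho\in\mathcal R$ and either sign, put $n(x)=\int_0^x\rho(\pm t)\,dt$. Let $\underline n^a_\delta$ be the largest minorant of $n$ on $[0,\delta]$ with slope at least $a$, where $0\le a<1$. If
$$\int_0^\delta\frac{n(x)-\underline n^a_\delta(x)}{x^2}\,dx=\infty\quad\text{for all }\delta\in(0,1), \tag{3}$$
then $f$ has a singularity on $I_a$. Let $D_3$ be the infimum of such $a$ over all profiles and both signs, with $\inf\emptyset=1$. Then $D_3\le D_1$.

**Arakelian, Luh and Müller [ALM]**, in the form given in [E1]. If $\Lambda_k$ records the nonzero coefficients instead of the sign changes, there is a singularity on $I_{D_4}$, where
$$D_4=\liminf_{r\to0}\,\liminf_{k\to\infty}\frac1{2r}\int\log^+\frac r{|x|}\,d\lambda_k(x).$$

The densities $D_3$ and $D_4$ are incomparable. Sharp answers were known in two extreme cases. If nothing is known about the positions of the large coefficients, the answer is the maximum density [K2, IX B]. If all nonzero coefficients are large, it is the minimum density [E2]. Both [E1] and [E2] state that the best possible condition in the general theorem is unknown.

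### 1.3. New results

For $0<\delta<1$, let $\mathcal U_\delta$ be the family of sets $U$, with $0\in U\subset(-\delta,\delta)$, that are finite unions of open intervals with disjoint closures. Let $g_U$ be the Green function of
$$\Omega_U=(\mathbb C\setminus\mathbb R)\cup U$$
with pole at $0$, extended by zero. Define
$$\boxed{\,D=\lim_{\delta\to0}\ \inf_{U\in\mathcal U_\delta}\ \liminf_{k\to\infty}\frac{\int g_U\,d\lambda_k}{\int g_U\,dx}\,.}$$
Equivalently (see Section 2),
$$D=\lim_{\delta\to0}\inf_{\rho\in\mathcal R}G_\delta(\rho),\qquad G_\delta(\rho)=\inf_{U\in\mathcal U_\delta}\frac{\int g_U\rho\,dx}{\int g_U\,dx}. \tag{4}$$
The limit exists because $G_\delta$ increases as $\delta$ decreases.

**Theorem 1.** *Every series satisfying (1) and (2) has a singularity on $I_D$.*

**Theorem 2.** *Let $m_1<m_2<\cdots$ be arbitrary. For each $k$, let $s^k=(s^k_j)_{j\ge0}$ be a sequence in $\{-1,0,1\}$ with $s^k_{m_k}\ne0$, and let $\Lambda_k$ be its set of sign changes. Let $0\le\Delta<D$.*

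*(a) Suppose $s^k=s$ does not depend on $k$. Then there is a real series satisfying (1) and (2) with $\beta_k=0$, regular at every point of $I_\Delta$, with $\operatorname{sgn}a_j=s_j$ for all $j$.*

*(b) Suppose the windows $W_k=[(1-r)m_k,(1+r)m_k]$ are disjoint for some $r\in(0,1)$. Then for any real $\beta_k$ there is a series satisfying (1) and (2), regular at every point of $I_\Delta$, with $\operatorname{sgn}\operatorname{Re}(e^{-i\beta_k}a_j)=s^k_j$ for all $k$ and all $j\in W_k$.*

Prescriptions on overlapping windows can contradict each other, which is why (b) assumes disjointness. This is the usual normalization in Fabry's theorem, and it can be achieved without changing $D$. Indeed, choose profiles $\rho_i$ with $G_{1/i}(\rho_i)\le D+1/i$, and pass to a lacunary subsequence that retains all of them.

**Corollary 3.** *Let $\Lambda$ be a set of nonnegative integers containing every $m_k$, and compute $D$ with $\Lambda_k=\Lambda$. Then $\Delta\ge D$ if and only if every series (1) supported on $\Lambda$ with $|a_{m_k}|^{1/m_k}\to1$ has a singularity on every closed arc of length $2\pi\Delta$.*

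The density can be estimated without Green functions. For a compact interval $Q\not\ni0$ put
$$\sigma(Q)=|Q|^2\big/\max_{x\in Q}x^2 .$$
Call $Q$ *$a$-sparse* if $\int_Q\rho\le a|Q|$. Let $S_\delta(\rho,a)\in[0,\infty]$ be the supremum of $\sum\sigma(Q_i)$ over finite families of $a$-sparse intervals in $[-\delta,\delta]\setminus\{0\}$ with disjoint interiors.

**Theorem 4.** *There is an absolute constant $C$ with the following property. For measurable $\rho:(-1,1)\to[0,1]$, $a\in[0,1]$ and $S=S_\delta(\rho,a)$,*
$$G_\delta(\rho)\le a+C/\sqrt S. \tag{5}$$
*If $a>0$ and $S<\infty$, then also*
$$G_\delta(\rho)\ge (a/C)^{1+CS/a^2}. \tag{6}$$

The case $D=0$ is the one in which the signs force a singularity at $1$, or the gaps force a natural boundary. It has an elementary description.

**Theorem 5.** *We have $D=0$ if and only if the following holds. For every $\varepsilon\in(0,1)$ there are compact intervals $Q_1,\dots,Q_N\subset[-\varepsilon,\varepsilon]\setminus\{0\}$ with disjoint interiors and $\sum\sigma(Q_i)>1/\varepsilon$, such that for infinitely many $k$*
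$$\#\big(\Lambda_k\cap m_k(1+Q_i)\big)\le\varepsilon m_k|Q_i|\qquad(i=1,\dots,N).$$

**Theorem 6.** *Always $D\le\min(D_3,D_4)$, and there are data with $D=0$ and $D_3=D_4=1$. Moreover,*
$$D_3=\inf_{\rho\in\mathcal R}\lim_{\delta\to0}G_\delta(\rho). \tag{7}$$

Formulas (4) and (7) differ only in the order of the limit and the infimum. In particular, Eremenko's theorem is sharp when there are finitely many profiles, but not in general.

**Sources of the methods.** The interpolation, rescaling and zero counting in Section 3 follow [AM, E1]. Duality between zero sets, envelopes and Jensen-type test functions appears in the work of Koosis [K2] and Khabibullin [Kh] on entire functions. The sums $\sum\sigma(Q_i)$ come from Beurling and Malliavin [BM]. The use of slit domains and energy estimates in their theory is due to Koosis [K1]. We use standard potential theory [R] and the one-variable Ohsawa–Takegoshi theorem, stated in Section 5.

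## 2. Preliminaries

Write $z=x+iy$ and $\mathcal L=\frac1{2\pi}\nabla^2$. We regard measures on $\mathbb R$ as measures in the plane, so that $\mathcal L(\pi|y|)=dx$. Unmarked integrals are over $\mathbb R$.

Let $\nu$ be the equilibrium measure of $K=\{0\}\cup\{1/t:t\in\mathbb R\setminus U\}$, a finite union of compact intervals. Then
$$g_U(z)=\int\log|1/z-t|\,d\nu(t)-\log\operatorname{cap}K.$$
Hence $g_U+\log|z|$ is subharmonic in $\mathbb C$, and $g_U(iy)$ decreases for $y>0$. The function $g_U$ is continuous on the sphere except at its logarithmic pole. In each half-plane it is the Poisson integral of its boundary values. To see this in the upper half-plane, subtract $\log|(z+i)/z|$ to get a bounded harmonic function.

For $\varepsilon<1$ and all $k$,
$$\int_{|x|<\varepsilon}\log\frac1{|x|}\,d\lambda_k\le2\int_0^\varepsilon\log\frac1x\,dx .$$
So a logarithmic singularity at $0$ does not obstruct passage to vague limits. Thus $\liminf_k\int g_U\,d\lambda_k=\min_{\rho\in\mathcal R}\int g_U\rho$, which proves (4). The same holds with $\log^+(r/|x|)$ in place of $g_U$.

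**Lemma 7.** *Let $0\le b\le1$ and $0\le\rho\le1$. Let $u_k$ be subharmonic near $\{|z|\le R\}$, with $u_k(0)\to0$ and $u_k\le\pi b|y|+o(1)$ uniformly there. Suppose that $\mu_k=\mathcal Lu_k$ satisfies*
$$\liminf_k\mu_k(Q)\ge\int_Q(1-\rho)$$
*for all open intervals $Q\subset(-\delta,\delta)$, where $\delta<1$ and $\delta\le R/2$. Then $G_\delta(\rho)\ge(1-b)(1-2\delta/R)$.*

*Proof.* Let $U\in\mathcal U_\delta$, and let $\tilde g\le g_U$ be the Green function of $\Omega_U\cap\{|z|<R\}$ with pole at $0$. The Poisson–Jensen formula, applied to $u_k$ and to $\pi b|y|$, gives
$$\int_{\mathbb C}\tilde g\,d\mu_k\le b\int\tilde g\,dx+o(1).$$
Taking lower Riemann sums gives $\int\tilde g(1-\rho)\le b\int\tilde g$. Therefore $\int g_U\rho\ge(1-b)\int\tilde g$.

Put $A=\int g_U$. By the Poisson formula, $g_U\le A/(\pi(R-\delta))\le A/R$ on $|z|=R$. The maximum principle gives $g_U-\tilde g\le A/R$ in the disc. Integrating over $U$ yields $\int\tilde g\ge(1-2\delta/R)A$. ∎

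## 3. Proof of Theorem 1

Suppose that $f$ is regular on $I_D$. Then $D<1$, and $f$ is regular on $I_{1-b}$ for some $0<b<1-D$. For a small fixed $\eta>0$ and any $\varepsilon>0$, let $\gamma$ be the polygonal path with successive vertices
$$\eta-i\pi,\quad \eta-i\pi b,\quad -\varepsilon-i\pi b,\quad -\varepsilon+i\pi b,\quad \eta+i\pi b,\quad \eta+i\pi.$$
By Cauchy's theorem, the entire function
$$F(z)=\frac1{2\pi i}\int_\gamma f(-e^\zeta)e^{-z\zeta}\,d\zeta$$
does not depend on $\varepsilon$ and satisfies $F(j)=(-1)^ja_j$ for $j\ge0$. Estimating the integral gives
$$|F(z)|\le C_\varepsilon e^{\varepsilon x+\pi b|y|}\qquad\text{when }\pi|y|\le\eta x .$$
Choose $R<1$ so that the disc $|z-1|\le R$ lies in this angle. Put
$$F_k(z)=\tfrac12\big(e^{-i\beta_k}F(z)+e^{i\beta_k}\overline{F(\bar z)}\big),\qquad u_k(z)=\frac1{m_k}\log|F_k(m_k(1+z))|.$$
Then $u_k\le\pi b|y|+o(1)$ on $|z|\le R$, and $u_k(0)\to0$ by (2).

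The function $F_k$ is real on $\mathbb R$, and $F_k(j)=(-1)^j\operatorname{Re}(e^{-i\beta_k}a_j)$. Let $l<j$ be consecutive indices at which these values are nonzero. Then $F_k$ has at least $j-l-1$ zeros in $(l,j)$. If $j\notin\Lambda_k$, then $F_k(l)F_k(j)$ has sign $(-1)^{j-l}$, so by parity there are at least $j-l$ zeros, counted with multiplicity.

Consequently, for integers $0\le p<q$, the function $F_k$ has at least $q-p-\#(\Lambda_k\cap[p,q])$ zeros in $[p,q]$. (This is [E1, Lemma 1].) So Lemma 7 applies along any subsequence that defines a profile. It gives $G_\delta(\rho)\ge(1-b)(1-2\delta/R)$ for all $\rho\in\mathcal R$ and $\delta\le R/2$. Hence $D\ge1-b$, a contradiction. ∎

## 4. An obstacle problem

The next lemma shows that the Green functions $g_U$ detect every obstruction.

**Lemma 8.** *Let $0\le\rho\le1$ and $0\le a\le G_\delta(\rho)$. There is a continuous function $w\ge0$ on the Riemann sphere, harmonic off the real line and vanishing on $\mathbb R\setminus(-\delta,\delta)$, such that*
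$$w(0)=0,\qquad \mathcal Lw\le(\rho-a)\,dx\quad\text{in }\Omega:=\Omega_{(-\delta,\delta)}.$$
*In particular, $w$ is the Poisson integral of its real boundary values, and $w(\bar z)=w(z)$.*

*Proof.* Let $\Gamma_U(z,t)$ be the Green kernel of $\Omega_U$, and $\Gamma$ that of $\Omega$. Comparison with $\Omega_{(-2,2)}$ gives $\Gamma_U(z,t)\le C+\log^+(1/|z-t|)$ for $t\in U$. By uniform integrability, Green potentials of bounded densities on $U$ are therefore continuous on the sphere and vanish off $\Omega_U$. Put
$$\psi(z)=-\int_{-\delta}^\delta\Gamma(z,t)(\rho(t)-a)\,dt,\qquad \psi_0(z)=-\int_{-\delta}^\delta\Gamma(z,t)\,dt.$$
In $\Omega$ we have $\mathcal L\psi=(\rho-a)\,dx$, and $\psi_0$ is a subharmonic minorant of $\psi$. Let $v$ be the largest subharmonic minorant of $\psi$ in $\Omega$, extended by zero. Since $\psi_0\le v\le\psi$, it is continuous at every point outside $\Omega$.

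For continuity in $\Omega$ we use Walsh's translation argument [W]. Given $\varepsilon>0$, let $\zeta$ be so small that translation by $\zeta$ changes $\psi$ and $\psi_0$ by less than $\varepsilon$. Put $v_\zeta(z)=v(z+\zeta)-2\varepsilon$. Then $v_\zeta\le\psi$. Near any point $z$ with $z+\zeta\notin\Omega$ we have $v_\zeta<-\varepsilon<\psi_0\le v$. So $\max(v,v_\zeta)$ is a subharmonic minorant of $\psi$ in $\Omega$, and hence $v_\zeta\le v$. Applying this to $\pm\zeta$ proves continuity.

Put $w=\psi-v\ge0$. Poisson modification in small discs shows that $v$ is harmonic where $w>0$. It also shows that $v$ is harmonic off $\mathbb R$, because $\psi$ is harmonic there. It remains to prove $w(0)=0$.

Suppose $w(0)>0$. By compactness there is $U\in\mathcal U_\delta$ with
$$\{x\in\mathbb R:w(x)\ge w(0)/2\}\subset U\subset\{x\in\mathbb R:w(x)>0\}.$$
Then $v$ is harmonic in $\Omega_U$, and therefore so is
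$$w(z)+\int_U\Gamma_U(z,t)(\rho(t)-a)\,dt .$$
The boundary values of this function are at most $w(0)/2$. Evaluating at $0$ gives $\int g_U(\rho-a)\le-w(0)/2<0$, contrary to $a\le G_\delta(\rho)$. ∎

We record two consequences. The function $\pi(1-a)|y|-w$ is subharmonic in $|z|<\delta$, vanishes at $0$, and has Riesz measure at least $(1-\rho)\,dx$. For $r<\delta$, Jensen's formula gives
$$\int\log^+\frac r{|x|}\,(1-\rho)\,dx+\frac1{2\pi}\int_0^{2\pi}w(re^{i\theta})\,d\theta\le2(1-a)r.$$
Dropping the second term and taking $a=G_\delta(\rho)$, we get
$$G_\delta(\rho)\le\frac1{2r}\int\log^+\frac r{|x|}\,\rho(x)\,dx\qquad(0<r<\delta). \tag{8}$$
Now drop the first term instead, divide by $r$, insert the Poisson formula for $w$, and let $r\to0$. Fatou's lemma gives
$$\int\frac{w(x)}{x^2}\,dx\le\pi^2. \tag{9}$$

## 5. Proof of Theorem 2 and Corollary 3

We use the following case of the Ohsawa–Takegoshi theorem [OT].

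> For each disc $B$ centred at $0$ there is a constant $C_B$ with this property. For every subharmonic $\varphi$ on $B$ with $\varphi(0)=0$, there is a holomorphic $h$ on $B$ with $h(0)=1$ and $\iint_B|h|^2e^{-\varphi}\,dx\,dy\le C_B$.

Fix $a$ with $\Delta<a<D$. Choose $\delta$ so that $G_\delta(\rho)\ge a$ for all $\rho\in\mathcal R$. In case (b), take also $\delta<r$. Let $B=\{|z|<\delta\}$. We abbreviate $m=m_k$ and $s_j=s^k_j$.

**Step 1: a polynomial carrying the signs.** For each $j\notin\Lambda_k$ with $|j-m|\le\delta m$, put $t_j=j$ if $s_j=0$, and $t_j=j-\frac12$ otherwise. Let $x_j=t_j/m-1$. These numbers are nonzero because $s_m\ne0$. Define
$$q_k(z)=\prod_j(1-z/x_j).$$
If $j'<j$ are consecutive indices of nonzero signs in this range, then $(j',j)$ contains $j-j'-1$ of the points $t_l$ when $s_{j'}\ne s_j$, and $j-j'$ of them when $s_{j'}=s_j$. Since $q_k(0)=1$, it follows that
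$$\operatorname{sgn}q_k(l/m)=(-1)^ls_ms_{m+l}\qquad(l\in\mathbb Z,\ |l|\le\delta m). \tag{10}$$

**Step 2: a multiplier that is nonnegative on the real line.** Write $h^*(z)=\overline{h(\bar z)}$. We claim that there are holomorphic functions $h_k$ on $B$, with $h_k(0)=1$, such that $H_k=q_kh_kh_k^*$ satisfies
$$\frac1m\log|H_k(z)|\le\pi(1-a)|y|+o(1)\quad\text{uniformly for }|z|\le\delta/2. \tag{11}$$
Let $e_k\ge0$ be the infimum, over all such $h_k$, of the maximal error in (11). We must show $e_k\to0$. It suffices to do so along any subsequence that defines a profile $\rho$. Put
$$p(z)=\int_{-\delta}^\delta\log|1-z/t|\,(1-\rho(t))\,dt.$$
This function is continuous, and $p(0)=0$.

The measures with mass $1/m$ at each $x_j$ converge to $(1-\rho)\,dt$ on $[-\delta,\delta]$. The $x_j$ are at distance at least $1/(2m)$ from each other and from $0$, so
$$\frac1m\sum_j\log|x_j|\to\int_{-\delta}^\delta\log|t|\,(1-\rho(t))\,dt.$$
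Next, bound $\log|z-t|$ above by $\max(\log|z-t|,-L)$. For this continuous kernel the sums converge uniformly in $z\in B$, and the truncation changes the limiting integral by at most $2e^{-L}$. Hence $m^{-1}\log|q_k|\le p+o(1)$ uniformly on $B$.

Take $w$ from Lemma 8 and set
$$V=\pi(1-a)|y|-w-p.$$
Then $V$ is continuous, $V(\bar z)=V(z)$ and $V(0)=0$. In $B$,
$$\mathcal LV\ge\big[(1-a)-(\rho-a)-(1-\rho)\big]\,dx=0.$$
Apply the Ohsawa–Takegoshi theorem with $\varphi=mV$. The mean value inequality on discs of radius $1/m$, together with the uniform continuity of $V$, gives $|h|^2\le e^{m(V+o(1))}$ on $|z|\le\delta/2$. The same bound holds for $|h^*|^2$. Therefore
$$m^{-1}\log|q_khh^*|\le p+V+o(1)\le\pi(1-a)|y|+o(1),$$
which proves the claim.

**Step 3: polynomials that are small near the arc.** Let $N=\lfloor\delta m/4\rfloor$ and
$$P_k(\zeta)=s_m\sum_{|l|\le N}(-1)^lH_k(l/m)\,e^{-l^2/m}\,\zeta^{m+l}.$$
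We have $h_kh_k^*\ge0$ on the real line. So by (10), the coefficient of $\zeta^j$ is a nonnegative multiple of $s_j$. The coefficient of $\zeta^m$ is $s_m$. By (11), all coefficients have modulus at most $e^{o(m)}$.

Put $\kappa=\pi(a-\Delta)/2$ and $Y=\min(\kappa/2,\delta/4)$. For large $k$, the rectangle $|x|\le(N+\frac12)/m$, $|y|\le Y$ lies in $|z|\le\delta/2$. Integrating over its boundary, the residue theorem gives
$$P_k(e^{i\theta})=\frac{s_m\,m}{2i}\oint\frac{H_k(z)\,e^{-mz^2+im\theta(1+z)}}{\sin\pi mz}\,dz\qquad(\theta\in\mathbb C).$$
On this boundary, for large $k$,
$$|\sin\pi mz|\ge\tfrac14e^{\pi m|y|},\qquad \tfrac12\kappa|y|+x^2\ge c:=\min(\kappa Y/2,\ \delta^2/32).$$
Suppose $|\operatorname{Re}\theta|<\pi\Delta+\kappa$ and $|\operatorname{Im}\theta|<c/4$. By (11), $m^{-1}$ times the logarithm of the modulus of the integrand is at most
$$-\kappa|y|+y^2-x^2+c/2+o(1)\le-c/2+o(1).$$
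Thus $|P_k|\le e^{-cm_k/3}$ for all large $k$, on a fixed neighbourhood of $I_\Delta$.

**Step 4: summation.** The series $\sum_k|P_k|$ converges uniformly on that neighbourhood. It also converges locally uniformly in the unit disc, where $|P_k(\zeta)|\le e^{o(m_k)}|\zeta|^{m_k/2}$. In cases (a) and (b) respectively, put
$$f(\zeta)=\sum_kP_k(\zeta)+\sum_js_j2^{-j}\zeta^j,\qquad f(\zeta)=\sum_ke^{i\beta_k}\Big(P_k(\zeta)+\sum_{j\in W_k}s_j^k2^{-j}\zeta^j\Big).$$
In both cases $f$ is holomorphic in the unit disc and near $I_\Delta$. No cancellation occurs in any coefficient. So the signs are exactly those prescribed, and $|\operatorname{Re}(e^{-i\beta_k}a_{m_k})|\ge1$. This gives (1) and (2), and proves Theorem 2. ∎

*Proof of Corollary 3.* Sign changes can occur only in $\Lambda$, and $D$ is monotone in the sets $\Lambda_k$. If $\Delta\ge D$, apply Theorem 1 to each rotation of $f$, taking $\beta_k$ to be the argument of its $m_k$-th coefficient. If $\Delta<D$, apply Theorem 2(a) to signs that alternate along $\Lambda$ and vanish elsewhere. ∎

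## 6. Proof of Theorems 4 and 5

Let $T$ be the operator with Fourier multiplier $|\xi|$:
$$T\varphi(x)=\frac1\pi\int_0^\infty\frac{2\varphi(x)-\varphi(x+t)-\varphi(x-t)}{t^2}\,dt.$$
If $u$ is the Poisson extension of an integrable function to both half-planes, then $\mathcal Lu$ is the distribution $-\pi^{-1}T(u|_{\mathbb R})$ carried by $\mathbb R$.

### 6.1. The upper bound (5)

Suppose $\kappa=G_\delta(\rho)-a>0$. Take $w$ from Lemma 8 at the level $a+\kappa$. Let $Q\subset[-\delta,\delta]\setminus\{0\}$ be an $a$-sparse interval of length $\ell$.

Choose a smooth $\varphi$ supported in the interior of $Q$, with $0\le\varphi\le1$, $\int_Q(1-\varphi)\le\kappa\ell/2$ and $|\varphi''|\le C(\kappa\ell)^{-2}$. Then $T\varphi\le C'/(\kappa\ell)$ on $Q$, and $T\varphi\le0$ off $Q$. Since $a+\kappa-\rho\le1$,
$$\frac{\kappa\ell}2\le\int\varphi\,(a+\kappa-\rho)\le\frac1\pi\int w\,T\varphi\le\frac{C'}{\kappa\ell}\int_Qw.$$
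Hence $\kappa^2\sigma(Q)\le2C'\int_Qw/x^2$. Summing over a family of intervals and using (9) gives $\kappa^2S\le2\pi^2C'$. This is (5).

### 6.2. An energy inequality

Fix $g=g_U$ and put $A(R)=\int_{-R}^Rg$.

**Lemma 9.** *We have $A(2R)\le37A(R)$. If $\phi$ is 1-Lipschitz on $\mathbb R$, is supported in $[-R,R]$, and $J(\phi):=\int|\phi(x)|x^{-2}dx<\infty$, then*
$$\Big|\int g\phi'\Big|\le75\sqrt{J(\phi)}\,A(R).$$

*Proof.* Since $g(iy)$ decreases, differentiating the Poisson formula gives
$$\int g(x)\frac{x^2-y^2}{(x^2+y^2)^2}\,dx\le0.$$
Take $y=R/2$. The kernel is at least $12/(25x^2)$ for $|x|\ge R$, and at least $-4/R^2$ elsewhere. Thus
$$R^2\int_{|x|\ge R}\frac{g(x)}{x^2}\,dx\le9A(R).$$
This proves the first assertion. It also shows that $\int g\omega\le10A(R)$, where $\omega(x)=\min(1,R^2/x^2)$.

Define
$$\mathcal E(u,v)=\iint\frac{(u(x)-u(t))(v(x)-v(t))}{(x-t)^2}\,dx\,dt,\qquad\mathcal E(u)=\mathcal E(u,u).$$
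Let $u$ be Lipschitz with compact support. Then $\mathcal E(u,v)=2\pi\int u\,Tv$ for $v\in C_c^\infty$. For $v\in L^2$, Plancherel's theorem gives
$$\Big|\int u'v\Big|\le\frac1{2\pi}\sqrt{\mathcal E(u)\,\mathcal E(v)}. \tag{12}$$

*The energy of $\phi/x$.* Put $\chi=\phi/x$ and $J=J(\phi)$. Since $J<\infty$, we have $\phi(0)=0$ and so $|\chi|\le1$. Integrating $|\phi(t)|\ge|\phi(x)|-|t-x|$ against $t^{-2}$, between $x$ and $(1+|\chi(x)|)x$, gives $\|\chi\|_\infty^2\le8J$.

We also have $|\chi(x)-\chi(t)|\le2|x-t|/|x|$. By symmetry, $\mathcal E(\chi)$ is at most twice the integral over the region $|\chi(t)|\le|\chi(x)|$. Therefore
$$\mathcal E(\chi)\le2\iint\min\Big(\frac4{x^2},\frac{4\chi(x)^2}{(x-t)^2}\Big)\,dt\,dx=32J.$$

*The local energy of $xg$.* Let $\tau$ be the odd function equal to $x$ on $[0,R]$ and to $(2R-x)^+$ on $[R,\infty)$. Then
$$\Big(\frac{\tau(x)-\tau(t)}{x-t}\Big)^2\le64\,\omega(x)\omega(t).$$
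To check this, assume $|t|\le|x|$. The left side vanishes if $|t|\ge2R$. Otherwise it is at most $1$ when $|x|\le4R$, and at most $4R^2/x^2$ when $|x|>4R$.

Let $g_\varepsilon=g*\eta_\varepsilon$ on $\mathbb R$, where $\eta_\varepsilon\ge0$ is a standard mollifier supported in $[-\varepsilon,\varepsilon]$. Since $g+\log|z|$ is subharmonic, $Tg_\varepsilon\le\pi\eta_\varepsilon$. So
$$\mathcal E(\tau^2g_\varepsilon,g_\varepsilon)\le2\pi^2\int\tau^2g_\varepsilon\eta_\varepsilon\le2\pi^2\varepsilon^2\|g_\varepsilon\|_\infty=O(\varepsilon).$$
Expanding the squares gives
$$\mathcal E(\tau g_\varepsilon)=\mathcal E(\tau^2g_\varepsilon,g_\varepsilon)+\iint\Big(\frac{\tau(x)-\tau(t)}{x-t}\Big)^2g_\varepsilon(x)g_\varepsilon(t)\,dx\,dt\le(80A(R))^2+o(1).$$

*Conclusion.* Since $\tau(x)=x$ on the support of $\chi$, integration by parts gives
$$\int g_\varepsilon\phi'=\int g_\varepsilon\chi-\int(\tau g_\varepsilon)'\chi.$$
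Apply (12) and let $\varepsilon\to0$. The resulting constant is $\sqrt8+80\sqrt{32}/(2\pi)<75$. ∎

### 6.3. The lower bound (6)

Fix $\rho$ and $a$. For $0\le r\le R\le\delta$, define $S(r,R)$ like $S_\delta(\rho,a)$, using only intervals contained in $\{r\le|x|\le R\}$. Then
$$S(r,R)+S(R,R')\le S(r,R'),$$
and $S(r,\delta)\to S(0,\delta)=S$ as $r\to0$. Hence
$$S<\infty\quad\Longrightarrow\quad S(0,r)\to0\ \text{ as }r\to0. \tag{13}$$

For $r\le x\le R$ define
$$\phi(x)=\max_{x\le t\le R}\int_x^t(a-\rho(v))\,dv,\qquad \phi(-x)=-\max_{x\le t\le R}\int_x^t(a-\rho(-v))\,dv. \tag{14}$$
If $r=0$, the two values at $0$ are understood as one-sided limits.

We describe $\phi$ on the positive side; the negative side is symmetric. With $\Psi(x)=\int_0^x(a-\rho)$ we have $\phi(x)=\max_{[x,R]}\Psi-\Psi(x)$. The maximum is nonincreasing in $x$, and it is locally constant where $\phi>0$. So $\phi'\le\rho-a$ almost everywhere, with equality where $\phi\neq0$. In particular $\phi$ is 1-Lipschitz. Also $\phi(R)=0$.

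**Lemma 10.** *Suppose $s=S(r,R)\le1/16$. Then $\phi$ extends to a 1-Lipschitz function supported in $[-R,R]$ with $J(\phi)\le4s$, and*
$$\int g\rho+2A(r)\ge(a-150\sqrt s)\,A(R).$$

*Proof.* Let $(\alpha,\beta)$ be a component of $\{\phi>0\}\cap(r,R)$. Then $\phi(\beta)=0$, and
$$0<\phi(x)=\int_x^\beta(a-\rho)\le\beta-x\qquad(\alpha<x<\beta).$$
So each $[x,\beta]$ is $a$-sparse, and $s\le1/16$ forces $\alpha\ge3\beta/4$. Thus $[\alpha,\beta]$ is $a$-sparse, and $\int_\alpha^\beta\phi/x^2\le\sigma([\alpha,\beta])$. If $r=0$, it also follows that $\phi(0+)=0$.

If $r>0$, extend $\phi$ to $[0,r]$ by $(\phi(r)-r+x)^+$. If this extension is not identically zero, then $r$ is the left endpoint of a component $(r,\beta)$. The extension is then supported in $[\beta/2,r]$ and contributes at most $2\sigma([r,\beta])$ to $J$. Treat the negative side in the same way, and put $\phi=0$ outside $[-R,R]$. Summing over components gives $J(\phi)\le3s\le4s$.

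On $[-R,R]$ we have $\rho+2\cdot\mathbf 1_{[-r,r]}\ge a+\phi'$ almost everywhere. Multiply by $g$, integrate, and apply Lemma 9. ∎

Now let $a>0$, $S<\infty$ and $U\in\mathcal U_\delta$. Put $\eta=(a/300)^2$ and $M=\int g\rho$. Starting from $r_0=0$, define
$$R_i=\sup\{R\in[r_i,\delta]:S(r_i,R)\le\eta\},\qquad r_{i+1}=\min(2R_i,\delta).$$
By (13), $R_0>0$. If $r_{i+1}<\delta$, then $S(r_i,r_{i+1})>\eta$. So $r_N=\delta$ for some $N\le1+S/\eta$.

Lemma 10 and the continuity of $A$ give $A(R_i)\le\frac2a(M+2A(r_i))$; this is trivial if $R_i=r_i$. Lemma 9 gives $A(r_{i+1})\le37A(R_i)$. Hence
$$M+2A(r_{i+1})\le\frac{149}a\big(M+2A(r_i)\big).$$
Iterating, $\int g=A(\delta)\le(149/a)^{1+S/\eta}M$. This proves (6) and completes the proof of Theorem 4. ∎

### 6.4. Proof of Theorem 5

Suppose the condition holds for a given $\varepsilon$. A subsequence of the indicated indices $k$ defines a profile with $S_\varepsilon(\rho,\varepsilon)>1/\varepsilon$. By (5), $\inf_\rho G_\varepsilon(\rho)\le\varepsilon+C\sqrt\varepsilon$. Letting $\varepsilon\to0$ gives $D=0$.

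Conversely, suppose $D=0$. By monotonicity in $\delta$, we have $\inf_\rho G_\varepsilon(\rho)=0$ for every $\varepsilon$. By (6), $S_\varepsilon(\rho,\varepsilon/2)$ has no finite upper bound on $\mathcal R$. Choose a profile and a finite family of $(\varepsilon/2)$-sparse intervals with $\sum\sigma(Q_i)>1/\varepsilon$. The required counting inequalities hold for all large $k$ in a subsequence defining that profile. ∎

## 7. Proof of Theorem 6, and examples

Take the minimum over $\rho\in\mathcal R$ in (8), let $r\to0$, and then let $\delta\to0$. This gives $D\le D_4$.

To prove (7), fix $\rho$ and $a\in[0,1)$, and write $G_0=\lim_{\delta\to0}G_\delta(\rho)$. Let $\phi_\delta$ be the function (14) with $r=0$ and $R=\delta$. Since
$$\underline n^a_\delta(x)=\min_{x\le t\le\delta}\big(n(t)-a(t-x)\big),$$
the numerator in (3) equals $|\phi_\delta(\pm x)|$.

If $a<G_0$, then (5) shows that $S_\delta(\rho,a)<\infty$ for some $\delta$. By (13) and Lemma 10, $J(\phi_\delta)<\infty$ for small $\delta$. So (3) fails for both signs.

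Conversely, suppose (3) fails for both signs. As $\delta$ decreases, $|\phi_\delta|$ decreases and its support shrinks to $0$. Hence $J(\phi_\delta)\to0$, and $\phi_\delta(0\pm)=0$ for small $\delta$. Since $\rho\ge a+\phi_\delta'$ on $(-\delta,\delta)$, Lemma 9 gives
$$G_\delta(\rho)\ge a-75\sqrt{J(\phi_\delta)}.$$
So $a\le G_0$. This proves (7), and comparison with (4) gives $D\le D_3$.

The remaining assertion of Theorem 6 is Example 1 below. Both examples use the same construction. Let $E_i\subset(0,\frac12]$ be finite unions of compact intervals with $\max E_i\to0$. Let $m_k=k!$, let $i(k)$ take every value of $i$ infinitely often, and put
$$\Lambda_k=\Lambda=\mathbb Z_{\ge0}\setminus\bigcup_l m_l\big(1+E_{i(l)}\big).$$
The profiles are exactly the functions $\rho_i=1-\mathbf 1_{E_i}$ and the constant $1$. Each equals $1$ near $0$, so $D_3=1$.

### Example 1: $D=0$ and $D_3=D_4=1$

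For $i\ge3$ take
$$E_i=\bigcup_{l=i}^{i+i^3}\big[(1-1/i)2^{-l},\,2^{-l}\big].$$
Each of these intervals has $\sigma=i^{-2}$, so their total weight exceeds $i$. By Theorem 5, $D=0$.

On the other hand, $|E_i\cap[0,t]|\le3t/i$ for all $t$. The least $i$ for which $E_i$ meets $[0,r]$ tends to infinity as $r\to0$. Hence $D_4=1$. This completes the proof of Theorem 6. ∎

For instance, by Corollary 3 the unit circle is the natural boundary of
$$\sum_{j\in\Lambda}(-1)^j\exp\Big(-\min_k\frac{(j-m_k)^2}{m_k}\Big)z^j.$$
Any sequence of indices satisfying (2) for this series is asymptotic to a sequence of factorials, so its profiles are among those listed above. Thus the densities $D_1,\dots,D_4$ give no information about this series, for any choice of indices and angles in (2).

### Example 2: the exact effect of a single gap

Fix $0<q<1$ and take $E_i=[q2^{-i},2^{-i}]$ for $i\ge1$. We show that
$$D=\frac4\pi\arctan\sqrt q .$$
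Put $L=(1+q)2^{-i}$ and $\gamma=\arcsin\frac{1-q}{1+q}$. The claimed value equals $1-2\gamma/\pi$. The map $t=2x/L-1$ takes $0$ to $-1$ and $E_i$ to $[-\sin\gamma,\sin\gamma]$.

*Upper bound.* For $U=(-\varepsilon,L)$,
$$g_U(x)=2\operatorname{arsinh}\sqrt{\frac{\varepsilon(L-x)}{(L+\varepsilon)x}}\quad(0<x<L),\qquad\int_{-\varepsilon}^0g_U=O(\varepsilon).$$
Divide by $\sqrt\varepsilon$ and let $\varepsilon\to0$. When $L\le\delta$, dominated convergence gives
$$G_\delta(\rho_i)\le\frac2{\pi L}\int_0^L\sqrt{\frac{L-x}x}\,\rho_i(x)\,dx=1-\frac{2\gamma}\pi.$$

*Lower bound.* Take the branch of $Z(z)=z/\sqrt{1-z^2}$ that maps the upper half-plane into itself. There put
$$\Phi=\log\frac{Z+\tan\gamma}{Z-\tan\gamma},\quad -\pi<\operatorname{Im}\Phi<0,\qquad u(z)=\operatorname{Re}\int_{-1}^z\Phi(\zeta)\,d\zeta,$$
and extend $u$ by $u(\bar z)=u(z)$. Then $u$ is subharmonic. Its Riesz measure has density $-\operatorname{Im}\Phi/\pi$ on $\mathbb R$, and this density equals $1$ on $(-\sin\gamma,\sin\gamma)$.

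On the real line, $\operatorname{Re}\Phi$ is odd, negative on $(-1,0)$, and zero for $|x|>1$. So $u\le0$ on $\mathbb R$. At infinity $\Phi=-2i\gamma+O(z^{-2})$, so $u-2\gamma|y|$ is bounded, and hence nonpositive. Apply Lemma 7 to the constant sequence $\frac L2u(2z/L-1)$, with $b=2\gamma/\pi$, and let $R\to\infty$. This gives $G_\delta(\rho_i)\ge1-2\gamma/\pi$ for all $i$ and $\delta$, as required.
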